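\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Counting minimal cutsets by halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Easo, Severo and Tassion. They bound the number of minimal cutsets of size $n$ from a vertex to infinity by $K^n$, under either of the following hypotheses on the graph.
\begin{itemize}[leftmargin=*, topsep=0.5em, itemsep=0.3em]
  \item The critical parameter for uniform percolation is less than $1$.
  \item The simple random walk is uniformly transient.
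\end{itemize}
Both theorems follow from one encoding of a minimal cutset as a word of linear length in three letters, based on the halving algorithm from learning theory.
\end{abstract}

\maketitle

\section{Main results}

Throughout, $G=(V,E)$ denotes a graph that is infinite, connected and locally finite. A \emph{cutset} from a vertex $o$ to $\infty$ is a set of edges whose removal leaves $o$ in a finite component. We write $\mathcal Q_n(o)$ for the collection of such cutsets that have $n$ edges and are minimal for inclusion, and we put
\[
  \kappa(G):=\sup_{n\ge1}\ \sup_{o\in V}\ |\mathcal Q_n(o)|^{1/n}.
\]
For Bernoulli bond percolation of parameter $p$, let $\theta_v(p)$ be the probability that the cluster of $v$ is infinite, and set
\[
  \theta^*(p):=\inf_{v\in V}\theta_v(p),
  \qquad
  p_c^*(G):=\inf\{p\in[0,1]:\theta^*(p)>0\}.
\]
The argument of Peierls \cite{Pei36} gives $p_c^*(G)<1$ whenever $\kappa(G)<\infty$. Easo, Severo and Tassion \cite{EST25} discovered that the two conditions are equivalent.

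\begin{theorem}\label{thm:perco}
We have $p_c^*(G)<1$ if and only if $\kappa(G)<\infty$. Moreover, if $p<1$ and $\theta:=\theta^*(p)>0$, then
\[
  \kappa(G)\le 3\Big(\frac{2}{1-p}\Big)^{2/\theta}.
\]
\end{theorem}

Their second theorem concerns the simple random walk $(X_t)_{t\ge0}$, whose law when started at $v$ we denote by $\PP_v$. Writing $d_v$ for the degree of $v$, call $G$ \emph{uniformly transient} if there is an $\eps\in(0,1]$ such that
\begin{equation}\label{eq:transient}
  d_v\,\PP_v(X_t\ne v\text{ for all }t\ge1)\ge\eps
  \qquad\text{for all }v\in V.
\end{equation}

\begin{theorem}\label{thm:transient}
Every uniformly transient graph has $\kappa(G)<\infty$. More precisely, \eqref{eq:transient} implies
\[
  \kappa(G)\le 3\,(100/\eps)^4.
\]
\end{theorem}

Apart from the explicit constants, these are Theorems 1 and 2 of \cite{EST25}. Our contribution is a simpler proof, common to both. Proposition~\ref{prop:halving} shows that $\kappa(G)<\infty$ as soon as some random set of vertices is better than coin tossing at matching finite sets with small boundary. We obtain such a random set from percolation clusters for Theorem~\ref{thm:perco}, and from unit flows for Theorem~\ref{thm:transient}.

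\section{Consequences and comments}

\begin{enumerate}[leftmargin=*, topsep=0.8em, itemsep=0.8em, label=\arabic*.]

\item As explained in \cite[Section 2]{EST25}, the two theorems lead to a proof of the conjecture of Babson and Benjamini \cite{BB99} that $\kappa<\infty$ for transitive graphs of superlinear growth. They also extend the theorem of Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY20}, that $p_c^*<1$ for bounded degree graphs of isoperimetric dimension above $4$, to all graphs of isoperimetric dimension above $2$.

\item The strategy of \cite{EST25} is to build a random connected set whose exposed boundary equals any given $\Pi\in\mathcal Q_n(o)$ with probability at least $K^{-n}$. The hard part is to make one connected set reach all $n$ edges of $\Pi$. For Theorem~\ref{thm:perco}, this is done with a maximal ``chained'' sequence of vertices and the Harris--FKG inequality. For Theorem~\ref{thm:transient}, it takes a separate argument involving a subdivision of the graph, a voltage estimate, and a covering lemma for Markov chains that rests on Eulerian subgraphs of a random multigraph. A second route through the Gaussian free field is also sketched there. Our random sets need not be connected, and we use none of these tools. We do inherit the idea of working with a greedily chosen set of $O(n)$ vertices whose size, in the percolation case, is controlled by counting clusters.

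\item The constants found in \cite{EST25} are $(2/(p\theta))^{3/\theta}/(1-p)$ and $2^{20}/\eps^5$. Ours are smaller as $\theta\to0$ with $p$ fixed and as $\eps\to0$, and larger as $p\to1$ with $\theta$ fixed. The original proof of Theorem~\ref{thm:perco} also yields lower bounds on the probability of large finite clusters, a by-product that we do not address.

\item A variant of Karger's contraction algorithm has since been used to count cutsets under an isoperimetric hypothesis that covers every dimension above $1$. We refer to Hartarsky, Severo and Teixeira \cite{HST26} for the origin of that argument and for its extension to weighted graphs. The hypotheses of Theorems~\ref{thm:perco} and~\ref{thm:transient} imply no such isoperimetry. For example, both hold for a $3$-regular tree with a clique hanging by a single edge from each vertex, however large the cliques are. For vertex cutsets, Bassil showed that the direct analogues of both theorems fail \cite{Bas26a}, and adapted the free field argument under a stronger transience assumption \cite{Bas26b}.

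\item The halving algorithm \cite{BF72,Lit88} predicts by a majority vote among the hypotheses not yet refuted, so that each mistake removes at least half of their weight. The prediction of vertex labels, with mistakes bounded in terms of the size of a cut, is studied in \cite{HP06} using the perceptron and in \cite{HPG15} using the Ising model. Encoding a set by repeatedly testing one boundary edge of an auxiliary set is familiar from the counting of important separators. It was recently used in percolation by Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV26}, whose auxiliary set comes from a minimum cut where ours comes from a vote. The random set in Section~\ref{sec:perco} is H\"aggstr\"om's divide and colour model \cite{Hag01}, with the colour of the infinite clusters fixed. The one in Section~\ref{sec:transient} borrows from \cite{EKPS00,AMMSS17} the idea of recovering a label by averaging noisy data with weights of finite energy.

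\end{enumerate}

\section{Background and notation}\label{sec:notation}

\subsection*{Boundaries and interiors}
For $A\subset V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. If $A$ is finite and contains $o$, then $\partial A$ is a finite cutset from $o$ to $\infty$. The \emph{interior} of $\Pi\in\mathcal Q_n(o)$ is the component $A$ of $o$ in $(V,E\setminus\Pi)$. It satisfies $\partial A\subset\Pi$, so $\partial A=\Pi$ by minimality.

\subsection*{Flows}
These are needed only for Theorem~\ref{thm:transient}. Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$. A \emph{unit flow} from $v$ to $\infty$ is a function $I:E\to\mathbb R$ whose net outflow $\sum_{e^-=x}I(e)-\sum_{e^+=x}I(e)$ equals $\one_{x=v}$ at every vertex $x$. Summing over $x$ in a finite set $A$ gives
\begin{equation}\label{eq:flux}
  \sum_{e\in\partial A} I(e)\big(\one_A(e^-)-\one_A(e^+)\big)=\one_A(v).
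\end{equation}
It is classical\footnote{See \cite[Chapter 2]{LP16}, or argue as follows. For a finite set $\Lambda\ni v$, let $d_xg(x)$ be the expected number of visits to $x$ by the walk from $v$ strictly before it exits $\Lambda$. Then $g=0$ off $\Lambda$, and $d_xg(x)=\one_{x=v}+\sum_{y\sim x}g(y)$ for $x\in\Lambda$. So $I(e):=g(e^-)-g(e^+)$ has net outflow $\one_{x=v}$ at each $x\in\Lambda$, and summation by parts gives $\sum_eI(e)^2=g(v)\le1/\eps$. Now take a pointwise subsequential limit as $\Lambda\uparrow V$.} that, under \eqref{eq:transient}, every vertex $v$ admits a unit flow $I_v$ to $\infty$ with
\begin{equation}\label{eq:energy}
  \sum_{e\in E}I_v(e)^2\le1/\eps.
\end{equation}

\section{Short encodings via halving}

A set chosen by tossing a fair coin at each vertex agrees with a given set $A$ on a finite set $Z$ with probability $2^{-|Z|}$. The next proposition asks for a random set that does exponentially better, up to a fixed price for each edge of $\partial A$.

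\begin{proposition}\label{prop:halving}
Let $c,\theta\in(0,1]$. Suppose that there is a random set $S\subset V$ such that
\begin{equation}\label{eq:match}
  \PP(S\cap Z=A\cap Z)\ge c^{|\partial A|}\,2^{-(1-\theta)|Z|}
  \qquad\text{for all finite }A,Z\subset V.
\end{equation}
Then $\kappa(G)\le3c^{-2/\theta}$.
\end{proposition}

The idea is to guess the interior of a cutset by a majority vote of $S$, and to test one boundary edge of the guess. Each test reveals either a new edge of the cutset or a mistake in the guess, and \eqref{eq:match} leaves room for only $O(n)$ mistakes.

\begin{proof}
Fix $o\in V$, $n\ge1$, a finite set $\Lambda\subset V$ and an enumeration of $E$. Put $m:=\lfloor\frac n\theta\log_2\frac1c\rfloor$. We will encode every $\Pi\in\mathcal Q_n(o)$ whose interior $A$ lies in $\Lambda$ by a word in $\{1,2,3\}^{n+m}$. This suffices, because the bound $3^{n+m}\le3^n4^m\le(3c^{-2/\theta})^n$ depends on neither $\Lambda$ nor $o$.

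\medskip\noindent\emph{The word.}
We maintain a set $F\subset\Pi$ of discovered edges and a finite set $Z\subset V$ of mistakes, both initially empty. Let $\mathcal E_Z$ be the event $\{S\cap Z=A\cap Z\}$, which has positive probability by \eqref{eq:match}. As long as $|F|<n$, repeat the following step. Form the guess
\[
  H:=\{o\}\cup\{x\in\Lambda:\PP(x\in S\mid\mathcal E_Z)\ge1/2\}.
\]
Since $\partial H$ is a cutset from $o$ to $\infty$ and $F\subsetneq\Pi$, the minimality of $\Pi$ gives $\partial H\not\subset F$. Let $\{u,v\}$ be the first edge of $\partial H\setminus F$, with $u\in H$ and $v\notin H$. Exactly one of the following cases applies, and we append its number to the word.
\begin{enumerate}[label=(\arabic*), topsep=0.4em, itemsep=0.2em]
  \item If $u\in A$ and $v\notin A$, add $\{u,v\}$ to $F$.
  \item If $u\notin A$, add $u$ to $Z$.
  \item If $u\in A$ and $v\in A$, add $v$ to $Z$.
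\end{enumerate}

\smallskip\noindent\emph{The word is short.}
Case 1 discovers a new edge of $\partial A=\Pi$, so it occurs at most $n$ times. In case 2 we have $u\in H\setminus\{o\}$, so $\PP(u\notin S\mid\mathcal E_Z)\le1/2$. In case 3 we have $v\in\Lambda\setminus H$, so $\PP(v\in S\mid\mathcal E_Z)\le1/2$. Thus each of these two cases multiplies $\PP(\mathcal E_Z)$ by at most $1/2$, and in particular adds a new vertex to $Z$. Together with \eqref{eq:match}, this shows that at all times
\[
  c^n\,2^{-(1-\theta)|Z|}\le\PP(\mathcal E_Z)\le2^{-|Z|},
\]
whence $|Z|\le m$. The procedure therefore stops, with $F=\Pi$, after at most $n+m$ steps. Pad the word arbitrarily to length $n+m$.

\medskip\noindent\emph{The word determines $\Pi$.}
The triple $(F,Z,A\cap Z)$ determines $H$, $u$ and $v$, and the next letter then determines the next triple. So we can replay the procedure from the word alone, until $|F|=n$ and hence $F=\Pi$.
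\end{proof}

\section{Proof of Theorem \ref{thm:perco}}\label{sec:perco}

We begin with the Peierls argument. Suppose that $\kappa:=\kappa(G)<\infty$, and choose $p<1$ with $\kappa(1-p)\le1/3$. If the cluster of $v$ is finite, then its boundary contains a minimal cutset from $v$ to $\infty$, which is finite, non-empty and closed. Hence $1-\theta_v(p)\le\sum_{n\ge1}\kappa^n(1-p)^n\le1/2$ for every $v$, and so $p_c^*(G)<1$.

Conversely, suppose that $\theta:=\theta^*(p)>0$ for some $p<1$. Sample a percolation configuration $\omega$ of parameter $p$, toss an independent fair coin for each of its finite clusters, and let $S$ be the union of the finite clusters that receive heads. We claim that \eqref{eq:match} holds with $c=(1-p)/2$. By Proposition~\ref{prop:halving}, this gives the stated bound on $\kappa(G)$.

Fix finite sets $A,Z\subset V$, and let $k(\omega)$ be the number of finite clusters of $\omega$ that meet $Z$. Each vertex lies in a finite cluster with probability at most $1-\theta$, so
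\[
  \EE[k(\omega)]\le(1-\theta)|Z|.
\]
Let $\omega'$ be obtained from $\omega$ by closing the edges of $\partial A$. Closing one edge splits at most one cluster, into two pieces, and these are not both finite if the cluster was infinite. So it increases $k$ by at most $1$, and
\[
  k(\omega')\le k(\omega)+|\partial A|.
\]
With probability $(1-p)^{|\partial A|}$, all edges of $\partial A$ are closed, and given this event the configuration has the law of $\omega'$. On this event, every finite cluster lies inside $A$ or outside $A$, while every infinite cluster avoids both $A$ and $S$. Thus $S\cap Z=A\cap Z$ holds exactly when each finite cluster meeting $Z$ receives the correct coin. By Jensen's inequality,
\[
  \PP(S\cap Z=A\cap Z)
  \ge(1-p)^{|\partial A|}\,\EE\big[2^{-k(\omega')}\big]
  \ge\Big(\frac{1-p}{2}\Big)^{|\partial A|}\,2^{-(1-\theta)|Z|},
\]
as claimed.\qed

\section{Proof of Theorem \ref{thm:transient}}\label{sec:transient}

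Assume \eqref{eq:transient}, take unit flows $(I_v)_{v\in V}$ satisfying \eqref{eq:energy}, and put $c:=\eps/100$. Let $(\xi_e)_{e\in E}$ be independent random variables taking the values $1,-1,0$ with probabilities $c,c,1-2c$. Define
\[
  \varphi(v):=\sum_{e\in E}I_v(e)\,\xi_e,
\]
where the series converges in $L^2$ by \eqref{eq:energy}. Given $\xi$, include each vertex $v$ in $S$ independently, with probability $4/5$ if $\varphi(v)\ge1/2$ and with probability $1/5$ otherwise. We claim that \eqref{eq:match} holds with this $c$ and with $\theta=1/2$. By Proposition~\ref{prop:halving}, this gives $\kappa(G)\le3(100/\eps)^4$.

Fix finite sets $A,Z\subset V$. Let $\mathcal F$ be the event that $\xi_e=\one_A(e^-)-\one_A(e^+)$ for every $e\in\partial A$, so that $\PP(\mathcal F)=c^{|\partial A|}$. By \eqref{eq:flux}, on $\mathcal F$ we have
\[
  \varphi(v)=\one_A(v)+\eta(v),
  \qquad\text{where}\quad
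  \eta(v):=\sum_{e\notin\partial A}I_v(e)\,\xi_e.
\]
The field $\eta$ is independent of $\mathcal F$, and $\EE[\eta(v)^2]\le2c/\eps=1/50$ by \eqref{eq:energy}. Let $N$ be the number of $v\in Z$ with $|\eta(v)|\ge1/2$. Chebyshev's inequality gives
\[
  \EE[N]\le\tfrac4{50}|Z|\le\tfrac1{12}|Z|.
\]
Now condition on $\xi$ and suppose that $\mathcal F$ occurs. Then $S$ agrees with $A$ with probability $4/5$ at each vertex where $|\eta(v)|<1/2$, and with probability at least $1/5$ at every other vertex, independently. By Jensen's inequality and the bound $4/5\ge2^{-1/3}$,
\[
  \PP(S\cap Z=A\cap Z)
  \ge c^{|\partial A|}\,(4/5)^{|Z|}\,\EE\big[4^{-N}\big]
  \ge c^{|\partial A|}\,2^{-|Z|/3}\,4^{-|Z|/12}
  =c^{|\partial A|}\,2^{-|Z|/2},
\]
as claimed.\qed

\end{document}
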